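\documentclass[11pt,leqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\G}{\mathcal G}
\newcommand{\F}{\mathcal F}
\newcommand{\tl}{\mathbf t}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Induction algorithm for colorings of trees with bounded complexity increments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The factor complexity $b_n$ of a coloring of a regular tree counts its colored $n$-balls. Induction algorithms are known when $b_{n+1}-b_n$ is eventually equal to $1$.

We give an induction algorithm for every non-periodic uniformly recurrent coloring with $b_{n+1}-b_n$ bounded, and we characterize these colorings by words over a finite set of graphs. When there is one special ball of each large radius, we obtain an exact multidimensional continued fraction algorithm together with its inverse.
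\end{abstract}
\maketitle

\section{Introduction}

Infinite words of low factor complexity $p(n)$ have a well developed structure theory. Sturmian words are generated by the continued fraction algorithm, and Arnoux--Rauzy words by a multidimensional version of it \cite{AR}. Cassaigne \cite{Ca} proved that $p(n)=O(n)$ if and only if $p(n+1)-p(n)$ is bounded. Ferenczi \cite{Fe} showed that a uniformly recurrent word of this kind is generated by repeatedly concatenating a bounded number of words. We extend these results to colorings of trees.

Let $\phi$ be a coloring of the vertices of the $d$-regular tree $T$, $d\ge2$, by finitely many colors. Its \emph{factor complexity} $b_n$ is the number of colored $n$-balls up to isomorphism, and we put $s_n=b_{n+1}-b_n$. The coloring is \emph{periodic} if $b_n$ is bounded and \emph{Sturmian} if $b_n=n+2$. An $n$-ball is \emph{special} if it has several extensions to an $(n+1)$-ball. The coloring is of \emph{unbounded type} if some vertex is the center of infinitely many special balls. It is \emph{uniformly recurrent} if each ball that occurs does so within bounded distance of every vertex.

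The \emph{quotient graph} $X$ is the quotient of $T$ by the group of color-preserving automorphisms. It is edge-indexed: $i(x,y)$ is the number of neighbors over $y$ of a vertex over $x$. For Sturmian colorings, $X$ is a ray or a line, possibly with loops \cite{KL1}.

\subsection{Induction algorithm}

\subsubsection{Sturmian colorings}
Suppose that there is only one special $n$-ball $S_n$, and number its extensions. Every other $n$-ball determines how many of its neighbors carry each $n$-ball. Give $S_n$ the numbers determined by its $a$-th extension, and let $\G^a_n$ be the edge-indexed graph of the $n$-balls that can then be reached from $S_n$.

Consider two edge-indexed segments, each with a chosen end at which the loop has index $\ell\ge0$ and the other edge has index $m=d-\ell$. Their \emph{$(i)$-concatenation}, $1\le i<m$, identifies these ends and gives the two edges the indices $i$ and $m-i$. Their \emph{$(i,j)$-concatenation}, $1\le i,j\le\ell$, joins the ends by a new edge with indices $i,j$, which are subtracted from the loops. Both are written $\bowtie$.

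\begin{theorem}[Kim--Lim \cite{KL2}]\label{thm:KL}
Let $\phi$ be Sturmian of unbounded type. For large $n$, the pair $(\G^1_n,\G^2_n)$ is isomorphic either to $(\G^1_{n-1},\G^2_{n-1})$, or to this pair with one entry replaced by $\G^1_{n-1}\bowtie\G^2_{n-1}$.
\end{theorem}

Kim and Lim also describe the initial steps and the colorings of bounded type, and they recover $X$ as a direct limit. Kim, Lee, Lim and Sim \cite{KLLS} extended the algorithm to \emph{quasi-Sturmian} colorings, for which $s_n=1$ eventually. Lee and Lim \cite{LL} constructed colorings with $b_n=2n+2$. We know of no induction algorithm beyond the quasi-Sturmian case.

\subsubsection{Colorings with bounded increments}
When $s_n>1$, the graph $X$ need not be linear. For example, color the vertex $(p,e)$ of the ladder $\mathbb Z\times\{0,1\}$ by $(w_p,e)$, where $w$ is a Sturmian word without a center of symmetry. The lift to the $3$-regular tree has $b_n=2n+4$, and $X$ is the ladder. We therefore concatenate graphs along several edges at once.

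A \emph{gate} is a nonempty finite set $E$ of edges, each having a positive end, a negative end and an index at each end. A \emph{piece} is a finite connected colored edge-indexed graph with one or two \emph{ports}. A port of sign $\pm$ attaches the $\pm$ end of each edge of $E$ to a vertex of the piece. The indices at each vertex, including those of the attached ends, must add up to $d$. Ports of opposite signs are joined by inserting a copy of $E$.

A piece with one port is a \emph{cap}. A \emph{junction} over a cap $K$ is a piece $J$ with two ports and a color-preserving surjection $\pi:J\to K$ with the following property: each vertex $z$ carries the same ends of $E$ as $\pi z$, with multiplicity, and $\sum_{\pi w=u}i(z,w)=i(\pi z,u)$ for all $u\in K$.

A \emph{tile system} is a finite set of caps, of junctions over them, and of further pieces with two ports, called \emph{links}. A tile $t$ with two ports can be read in two directions, $t$ and $\bar t$; for a cap, $\bar K=K$. A \emph{chain} is obtained by joining tiles in a row. If $F=uK$ is a finite chain ending in a cap $K$, and $J$ is a junction over $K$, we call $uJ\bar u$ a \emph{double} of $F$. A chain is \emph{built from} a family $\F$ of finite chains if it is a concatenation of members of $\F$ and their doubles, read in either direction.

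\begin{theorem}\label{thm:ind}
Let $\phi$ be non-periodic and uniformly recurrent, with $s_n$ bounded, and put $s=\liminf s_n$. Then $X$ is a chain over some tile system. Moreover, there are families $\F_1,\F_2,\dots$ of finite chains such that:
\begin{enumerate}
\item $|\F_k|\le5s$, and the least length of a member of $\F_k$ tends to infinity;
\item $X$ and every member of $\F_{k+1}$ are built from $\F_k$;
\item $X$ is the increasing union of subchains $X_k$, where $X_k$ is a member of $\F_k$ or a double of one.
\end{enumerate}
\end{theorem}

With a single special ball the steps can be determined exactly. No bound on $s_n$ is assumed in the next theorem.

\begin{theorem}\label{thm:AR}
Let $\phi$ be of unbounded type, with exactly one special $n$-ball for each large $n$. Then $\phi$ is uniformly recurrent, and there is $r\ge2$ such that, for large $n$, we have $s_n=r-1$ and $\G^1_n,\dots,\G^r_n$ are segments. With a suitable numbering, there are $n_1<n_2<\cdots$ and letters $\gamma_k\in\{1,\dots,r\}$, each occurring infinitely often, such that for large $n$
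\[
\G^a_n\cong\begin{cases}\G^{\gamma_k}_{n-1}\bowtie\G^a_{n-1}&\text{if $n=n_k$ and $a\ne\gamma_k$,}\\ \G^a_{n-1}&\text{otherwise.}\end{cases}
\]
The concatenations at a given step are all of type $(i)$ or all of type $(i,j)$.

Conversely, for every $r\ge2$, every such sequence $(\gamma_k)$ is realized, with any choice of types and indices in the permitted ranges.
\end{theorem}

The case $r=2$ contains Theorem~\ref{thm:KL} and covers all quasi-Sturmian colorings of unbounded type.

\subsection{Chains and the inverse process}
The \emph{word} of a bi-infinite chain is its sequence of tiles. The word of a chain $Kt_1t_2\cdots$ is $\cdots\bar t_2\bar t_1Kt_1t_2\cdots$. Ordinary factors of this word carry too much information, because a junction cannot be detected from the colors until its two sides have been told apart. The following equivalence removes the excess.

The \emph{skeleton} of a link or a cap is the tile itself, and that of a junction is its cap. For single tiles, $t\approx t'$ means that the skeletons agree. For a word $u$, let $u^-$ and $u^+$ be obtained by deleting its last and its first tile, respectively. A word of odd length is \emph{symmetric} if it has length one or $u^-\approx\overline{u^+}$. For words of equal length at least two, $u\approx v$ means that
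\begin{itemize}
\item $u^-\approx v^-$ and $u^+\approx v^+$, and
\item if the length is odd and $u$ is not symmetric, the middle tiles agree.
\end{itemize}
By induction, $\approx$ is an equivalence relation compatible with reversal and with taking subwords. Let $q(n)$ be the number of classes of factors of length $n$ in the word of the chain.

Call $X$ \emph{quasi-linear} if all its vertices lie within bounded distance of a geodesic ray or line.

\begin{theorem}\label{thm:char}
For a non-periodic uniformly recurrent coloring $\phi$, the following are equivalent.
\begin{enumerate}
\item $b_{n+1}-b_n$ is bounded.
\item $b_n=O(n)$ and $X$ is quasi-linear.
\item $\phi$ is the lift to $T$ of an infinite chain with $q(n)=O(n)$.
\end{enumerate}
\end{theorem}

Uniform recurrence cannot be dropped from Theorems~\ref{thm:ind} and~\ref{thm:char}. If a vertex of the $3$-regular tree and its three branches receive four different colors, then $b_n=3n+4$ and $X$ has three ends. We do not treat colorings of bounded type here.

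Cutting at special balls is modelled on Ferenczi's argument for words. Chains of graphs governed by two involutions also appear in Nekrashevych's work \cite{Ne}. The proofs below do not depend on the results just cited.

Section~\ref{sec:2} shows that $X$ is a chain. Sections~\ref{sec:3}, \ref{sec:4} and~\ref{sec:5} prove Theorems~\ref{thm:ind}, \ref{thm:char} and~\ref{thm:AR}, respectively.

\section{Graphs of rooted colorings}\label{sec:2}

Until the end of Section~\ref{sec:4}, $\phi$ is non-periodic and uniformly recurrent.

\subsection{Preliminaries}
For rooted colorings $x,y$ of $T$, taken up to isomorphism, write $x\sim_ny$ if the $n$-balls at the roots are isomorphic. Put
\[
\delta(x,y)=\min\{n:x\not\sim_ny\}.
\]
Then $\delta(x,z)\ge\min(\delta(x,y),\delta(y,z))$, and $\delta(x,y)=\infty$ only for $x=y$. A set is \emph{$k$-separated} if its points are pairwise inequivalent under $\sim_k$.

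Moving the root along an edge gives the $d$ \emph{neighbors} of $x$, counted with multiplicity and possibly including $x$. This makes the rooted colorings into an edge-indexed graph, with distance $\dist$ and balls $N_R(x)$.

Let $\Omega$ be the set of rooted colorings all of whose balls occur in $\phi$. It is compact in the topology defined by the \emph{$n$-classes}, that is, the classes of $\sim_n$. An $n$-class is special exactly when it contains two points with $\delta=n+1$. The graph $X$ is a component of $\Omega$. By uniform recurrence, each nonempty open set comes within bounded distance of every point of $\Omega$. As $\phi$ is not periodic, all components are therefore infinite and $\Omega$ has no isolated point.

\begin{lemma}\label{lem:basic}
Let $x,y$ be rooted colorings.
\begin{enumerate}
\item $x\sim_{n+1}y$ if and only if the roots have the same color and the neighbors can be matched in $\sim_n$-equivalent pairs.
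\item \emph{(Lifting.)} For every path $x=x_0,x_1,\dots$ there is a path $y=y_0,y_1,\dots$ with $\delta(x_k,y_k)\ge\delta(x,y)-k$.
\item \emph{(Descent.)} If $1\le\delta(x,y)<\infty$, some neighbors $x',y'$ of $x,y$ satisfy $\delta(x',y')=\delta(x,y)-1$.
\item Suppose that $x\sim_{k+1}y$ and that $N_1(x)$ and $N_1(y)$ are each $k$-separated. Then $\sim_k$ defines an index-preserving bijection $w\mapsto w'$ between the neighbors, and $\delta(x,y)=1+\min_w\delta(w,w')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is the usual description of color refinement, and necessity is clear. For sufficiency, consider the branch of depth $n$ at a neighbor $w$ pointing away from $x$. It is the $n$-ball at $w$ minus the branch of depth $n-1$ at $x$ pointing away from $w$. By induction it is determined by the $n$-ball at $w$ and the $(n-1)$-ball at $x$. A second induction on $n$ gives (1).

The other parts follow from (1). For (3), match the neighbors at the highest possible level. For (4), note that $w\mapsto w'$ is the only possible matching at any level $\ge k$.
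\end{proof}

\begin{lemma}\label{lem:rigid}
For every $R$ there are integers $m_0<m$ and an $m$-class $U$ with the following properties. For $x\in U$, the ball $N_R(x)$ is $m_0$-separated. For $x,y\in U$, the relation $\sim_{m_0}$ defines an isomorphism $z\mapsto z'$ from $N_R(x)$ to $N_R(y)$, and $\delta(z,z')$ is $1$-Lipschitz along edges.
\end{lemma}

\begin{proof}
Choose $x_0\in\Omega$ with $|N_{R+1}(x_0)|$ maximal, and $m_0$ such that this ball is $m_0$-separated. Let $U$ be the $(m_0+R+2)$-class of $x_0$. For $y\in U$, lifting gives an injection $z\mapsto z'$ of $N_{R+1}(x_0)$ into $N_{R+1}(y)$ with $z\sim_{m_0+1}z'$. It is onto by maximality. Now apply Lemma~\ref{lem:basic}(4).
\end{proof}

\subsection{Charts}

\begin{definition}
A \emph{$D$-chart} of radius $R$ is a ball $N_R(v)\subset\Omega$ with an integer function $h$ such that
\[
|h(z)-h(w)|\le\dist(z,w)\le|h(z)-h(w)|+D\qquad(z,w\in N_R(v)).
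\]
We say that $\phi$ \emph{has charts} if, for some $D\ge1$, there are $D$-charts of every radius.
\end{definition}

A ball lying within distance $c$ of a geodesic ray or line is a $4c$-chart: let $h$ be the distance to a remote point of the geodesic. Thus $\phi$ has charts if $X$ is quasi-linear.

\begin{proposition}\label{prop:charts}
If the number of special $n$-balls is bounded, then $\phi$ has charts. If this number is eventually $1$, every point of $\Omega$ has at most two neighbors other than itself.
\end{proposition}

\begin{proof}
A \emph{$(k,R)$-configuration} consists of an integer $n>R+1$ and pairs $(x_a,y_a)$ in $\Omega$, $1\le a\le k$, such that:
\begin{itemize}
\item $\delta(x_a,y_a)=n$ for every $a$;
\item the balls $N_R(x_a)$ are disjoint and their union is $(n-R-1)$-separated;
\item each $N_R(y_a)$ is $(n-R-1)$-separated.
\end{itemize}
The $x_a$ lie in distinct special $(n-1)$-classes, so $k$ is bounded. Since no point is isolated, Lemma~\ref{lem:rigid} gives $(1,R)$-configurations for every $R$, with $n$ arbitrarily large. Let $k$ be the largest integer for which $(k,R)$-configurations exist for every $R$. Choose $D\ge1$ such that there is no $(k+1,D)$-configuration.

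In a configuration, each $z\in N_R(x_a)$ has a unique $z'\in N_R(y_a)$ with $z\sim_{n-R-1}z'$, obtained by lifting. Put $h(z)=\delta(z,z')$. By Lemma~\ref{lem:basic}(4), $h$ is finite and $1$-Lipschitz along the edges of $N_{R-1}(x_a)$, and each point of this ball has a neighbor at which $h$ is smaller by one.

Given $R'$, take a $(k,R)$-configuration with $R=4R'+D+1$. Let $v$ be reached from $x_1$ by $R'$ descending steps. Let $z,w\in N_{R'}(v)$ with $h(z)\le h(w)$; both values lie in $[n-2R',n]$. Descend from $w$ to a point $z_1$, and from each $x_a$ with $a\ge2$ to a point $z_a$, at which $h$ equals $h(z)$. If $\dist(z,z_1)>2D$, the pairs
\[
(z,z'),\ (z_1,z_1'),\ \dots,\ (z_k,z_k')
\]
form a $(k+1,D)$-configuration. Hence $\dist(z,w)\le h(w)-h(z)+2D$. Also $h(w)-h(z)\le\dist(z,w)$, since a geodesic from $z$ to $w$ stays in $N_{3R'}(x_1)$. So $N_{R'}(v)$ is a $2D$-chart.

Now suppose that there is eventually one special ball, and take a $(1,R)$-configuration with $n$ large. Each $z\in N_{R-1}(x_1)$ lies in a special $(h(z)-1)$-class, so $h$ is injective on this ball. The points of $N_{R-2}(x_1)$ therefore have at most two other neighbors. Having at least three is an open condition, so by uniform recurrence it holds nowhere.
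\end{proof}

\subsection{Gates and tiles}\label{sec:tiles}
Assume that $\phi$ has $D$-charts of every radius. Take $U$ from Lemma~\ref{lem:rigid} for the radius $24D$. Distinct points of $U$ are more than $24D$ apart, and every point of $\Omega$ is within some fixed distance $R_0$ of $U$.

In a large chart, choose $x_0\in U$ near the middle of a long geodesic. There are points $p^\pm$ with $h(p^\pm)=h(x_0)\pm5D$, and their distances from $x_0$ lie in $[5D,6D]$. The edges between the levels $h(x_0)$ and $h(x_0)+1$ lie in $N_{D+1}(x_0)$ and separate $p^-$ from $p^+$ in $N_{8D}(x_0)$. Let $E$ be a minimal separating subset of these edges. It divides $N_{8D}(x_0)$ into two connected \emph{sides}, and each of its edges joins the two sides.

Lemma~\ref{lem:rigid} transports these objects to each $x\in U$, giving a gate $E_x$, two sides and points $p_x^\pm$. A \emph{block} is a component of $\Omega$ after the edges of all the gates are deleted. Its ports are the sides it contains.

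Put $m_1=m+8D$. If $z\in N_{8D}(x)$ with $x\in U$, and $z'\sim_{m_1}z$, then by lifting $z'$ is the corresponding point of $N_{8D}(x')$ for some $x'\in U$. Thus, as long as $\delta>m_1$, \emph{a path and its lift cross gates at the same steps and along corresponding edges}.

\begin{lemma}
There is $M$ such that every block has at most $M$ vertices and at most two ports.
\end{lemma}

\begin{proof}
First consider any large chart, and $x\in U$ far from its boundary. Two points whose distances from $x$ lie in $[4D,6D]$, and which are at most $3D$ apart, are on the same side. Indeed, a geodesic between them stays in $N_{8D}(x)\setminus N_{D+1}(x)$.

We have $|h(p_x^\pm)-h(x)|\in[4D,6D]$. Since $p_x^\pm$ are on different sides, they are more than $3D$ apart. So one has $h\ge h(x)+4D$ and the other has $h\le h(x)-4D$. Call their sides \emph{upper} and \emph{lower}.

A path in the chart from $\{h\le h(x)-4D\}$ to $\{h\ge h(x)+4D\}$ has a subpath in $N_{5D}(x)$ joining these two levels. Its ends are within $3D$ of the two points $p_x^\pm$, so it crosses $E_x$. It follows that $h$ varies by at most $2R_0+8D$ on a block far from the boundary, which bounds the size of such a block by some $M$. Also, if $x,x'\in U$ are distinct and $h(x)\le h(x')$, then $h(x')-h(x)>23D$, so every path between their upper sides crosses $E_{x'}$. Hence such a block has at most one upper side, and likewise at most one lower side.

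Having more than $M$ vertices or more than two ports in one's block is an open condition, by lifting. By uniform recurrence it holds nowhere.
\end{proof}

Since components of $\Omega$ are infinite, the blocks of each are arranged in a ray or a line. Fix an edge $e\in E$ and let $\Sigma$ be the clopen set of endpoints of its copies. We identify $\Sigma$ with the set of ports. Let $\iota x$ be the other endpoint of the copy of $e$ at $x$. Let $\theta x$ be the other port of the block $B(x)$ of $x$, or $x$ if there is none. Put
\[
\tau=\iota\theta,\qquad x_p=\tau^px\quad(p\in\mathbb Z).
\]
Thus $\tau$ moves to the next block, turning back at a cap, and $\tau^p\theta=\theta\tau^{-p}$.

\begin{proposition}\label{prop:tiles}
There is a tile system in which $B(x)$, read from $x$ to $\theta x$, is a tile $\tl(x)$ for every $x\in\Sigma$. There are also integers $m_*$ and $L\ge M+2D+3$ such that, with $\delta_*=\max(\delta,m_*)$ and $\rho(x)=\delta_*(x,\theta x)$, the following hold for $x,y\in\Sigma$.
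\begin{enumerate}
\item Applying $\iota$, $\theta$ or $\tau^{\pm1}$ to both points changes $\delta_*(x,y)$ by at most $L$. If $\delta(x,y)>m_*$, passing to corresponding endpoints of their gates changes $\delta$ by at most $L$.
\item Distinct $z,w\in B(x)$ satisfy $\delta(z,w)\le m_*$ or $|\delta(z,w)-\delta(x,\theta x)|\le L$.
\item If $\delta(x,y)>m_*$, then $\tl(x)$ and $\tl(y)$ have the same skeleton.
\item If $\delta(x,y)>\rho(x)+L$, then $\tl(x)=\tl(y)$, by an isomorphism $z\mapsto z'$ for which $\delta(z,z')$ is $1$-Lipschitz along the edges of the block and of its gates.
\end{enumerate}
\end{proposition}

\begin{proof}
We give bounds for each part; $m_*$ and $L$ are then taken large enough.

(1) The statements about gates and $\iota$ follow from Lemma~\ref{lem:rigid}. Let $\delta(x,y)>m_1+M$. Lifting gives ports $y'$ of $B(y)$ and $x'$ of $B(x)$ with
\[
\delta(\theta x,y'),\ \delta(x',\theta y)\ge\delta(x,y)-M.
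\]
Either one of these pairs is $(\theta x,\theta y)$, or $y'=y$ and $x'=x$. In both cases $\delta(\theta x,\theta y)\ge\delta(x,y)-M$. The reverse estimate holds because $\theta$ is an involution.

(2) Put $c=M^2+2D+2$ and $m_2=m_1+c$. Suppose that $\delta(z,w)>m_2$, and apply descent repeatedly to $(z,w)$. The pairs obtained are distinct, so one of the two paths leaves $B(x)$ within $M^2$ steps. Just before this, the two points are distinct corresponding endpoints of gates. They therefore belong to the two different ports of $B(x)$. By Lemma~\ref{lem:rigid}, $|\delta(z,w)-\delta(x,\theta x)|\le c$.

We can now define the tiles. If $\delta(x,\theta x)\le m_2+c+1$, declare $B(x)$ a link. Otherwise $\sim_{m_2}$ and $\sim_{m_2+1}$ agree on $B(x)$, by the estimate just proved, and they identify the two ports. So $K=B(x)/{\sim_{m_2}}$ is a cap, whose vertices we label by their $m_2$-classes, and $B(x)$ is $K$ or a junction over $K$. Only finitely many tiles arise.

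(4) Put $k=\max(m_2,\delta(x,\theta x))+c$, and suppose that $\delta(x,y)>k+M+2$. Then $\delta(y,\theta y)=\delta(x,\theta x)$, so both blocks are $k$-separated. Lifting gives a bijection $z\mapsto z'$ between them with $z\sim_{k+1}z'$. Each $N_1(z)$ lies in the block or in one of the balls of Lemma~\ref{lem:rigid}, so Lemma~\ref{lem:basic}(4) applies.

(3) By the proof of (1), a ball of fixed radius at $x$ determines whether $B(x)$ is a link. If it is, such a ball determines the link, by the proof of (4). If it is not, the $(m_2+M+1)$-class of $x$ determines $K$.
\end{proof}

Hence, if $\phi$ has charts, $X$ is a chain, with word $(\tl(x_p))_{p\in\mathbb Z}$ for any $x\in\Sigma\cap X$. In particular $X$ is quasi-linear, since a limit of geodesics gives a geodesic ray or line meeting every tile.

\section{Induction algorithm for bounded increments}\label{sec:3}

In this section $s_n$ is bounded. There are at most $s_n$ special $n$-balls, so the results of Section~\ref{sec:tiles} apply.

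\subsection{Blocks without special balls}

\begin{lemma}\label{lem:quiet}
Let $n$ be large and let $x,y\in\Sigma$ with $x\sim_ny$. Suppose that $B(x)$ meets no special $n$-class. Then neither does $B(y)$, and $\tau x\sim_n\tau y$. Moreover $\tl(x)=\tl(y)$, unless $x\sim_n\theta x$.
\end{lemma}

\begin{proof}
For $z\in B(x)$, the relation $z\sim_nz'$ implies $z\sim_{n+1}z'$. So paths in either block, and one further step across a gate, lift with $\sim_n$ holding throughout. The two blocks therefore meet the same $n$-classes. As in Proposition~\ref{prop:tiles}(1), we get $\theta x\sim_n\theta y$, and then $\tau x\sim_n\tau y$.

Suppose that distinct $z,w\in B(x)$ satisfy $z\sim_nw$. The descent in the proof of Proposition~\ref{prop:tiles}(2) cannot pass through $\delta=n+1$ inside $B(x)$. So it reaches $\sim_n$-equivalent corresponding endpoints at the two ports. Lifting a path within a side gives $x\sim_n\theta x$. Thus, if $x\not\sim_n\theta x$, both blocks are $n$-separated, and Lemma~\ref{lem:basic}(4) gives $\tl(x)=\tl(y)$.
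\end{proof}

\subsection{Induction algorithm}
A \emph{cut set} is a nonempty $\iota$-invariant clopen set $Z\subset\Sigma$. Deleting only the gates of $Z$ divides $\Omega$ into \emph{$Z$-blocks}, which have bounded size by uniform recurrence.

\begin{proof}[Proof of Theorem~\ref{thm:ind}]
Fix $o\in X$. We construct cut sets $Z_0\supset Z_1\supset\cdots$ and families $\F_k$ such that every $Z_k$-block is a member of $\F_k$ or a double of one. Start with $Z_0=\Sigma$ and the family $\F_0$ of links and caps.

\emph{Step 1: lengthening the blocks.} Choose a point of $Z_k\cap X$ far from $o$ and from the cap of $X$, if there is one. Let $V\subset Z_k$ be a small clopen neighborhood of it, and put $Z=V\cup\iota V$. By continuity of $\iota$ and $\theta$, we may assume that each $Z$-block has more than $k$ tiles and that the $Z$-block of $o$ contains $N_k(o)$.

Let $x\in Z$. By Proposition~\ref{prop:tiles}(3) and (4), if the $Z$-block of $x$ has two ports, then all nearby points have the same $Z$-block as a word. If it is a cap $F$, then nearby points have as $Z$-block either $F$ or a double of $F$. By compactness, $Z$ has a finite clopen partition on each part of which one chain describes all the $Z$-blocks in this way. These chains occur as $Z$-blocks, so they are built from $\F_k$.

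\emph{Step 2: cutting at the special balls.} Choose $n$ with $s_n=s$, large compared with the size of the $Z$-blocks and with the radii defining all the clopen sets above. Call a $Z$-block \emph{busy} if it meets a special $n$-class. Let $Z_{k+1}$ consist of the gates bounding busy blocks. Its blocks are the busy $Z$-blocks and the \emph{runs}, that is, the maximal strings of other $Z$-blocks.

By lifting, two busy blocks meeting the same special class have ports in the same part of the partition. So at most $s$ chains describe all busy blocks.

\emph{Step 3: counting the ports of runs.} The special $n$-balls have at most $2s$ extensions in total. For each of them choose a busy block meeting it. We claim that every $(n+1)$-class met by a busy block is met by a chosen one. This holds at the points of special $n$-classes. If it holds at $z$, and $w$ is a neighbor of $z$ in the same $Z$-block, then a chosen block meets the $n$-class of $w$. That class is either special or a single $(n+1)$-class, so the claim holds at $w$. It now follows by connectedness.

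The ports of busy blocks thus lie in at most $4s$ classes of $\sim_{n+1}$. Applying $\iota$, the ports of runs lie in at most $4s$ classes of $\sim_n$.

\emph{Step 4: each such class gives one chain.} By Lemma~\ref{lem:quiet}, the $\tau$-orbits of two $\sim_n$-equivalent points of $\Sigma$ lying in runs stay equivalent, and leave their runs at the same step. Let $x$ be a port of a run, whose orbit leaves it after $P$ steps. If $x_p\sim_n\theta x_p$ with $0\le p<P$, comparing the orbits of these two points gives $P-p=p+1$. So this can happen only at the middle tile.

If it does not happen, Lemma~\ref{lem:quiet} shows that the $n$-class of $x$ determines the run. If it does, the same comparison shows that the run is a cap $uK$ or a double $uJ\bar u$, and the $n$-class of $x$ determines $uK$. In this case $x_p$ is close to a fixed point of $\theta$, by compactness, since $n$ is large. The $Z_k$-block of $x_p$ is then a cap from $\F_k$ ending in $K$, or a double of it. Hence $uK$ is built from $\F_k$.

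Let $\F_{k+1}$ consist of the at most $s+4s$ chains found in Steps 2 and 4. Then (1) and (2) hold. For (3), let $X_k$ be the $Z_k$-block of $o$.
\end{proof}

\section{Inverse process and characterization}\label{sec:4}

\subsection{The complexity of a chain}

\begin{lemma}\label{lem:upper}
The lift of an infinite chain whose tiles have at most $M$ vertices satisfies $b_n\le Mq(2n+1)$.
\end{lemma}

\begin{proof}
The \emph{$n$-window} of a vertex is the factor of length $2n+1$ centered at its tile. Write $z\equiv_nz'$ if, for some directions of reading, the two $n$-windows are $\approx$-equivalent and the following holds.
\begin{enumerate}
\item[(a)] If the windows are symmetric and the middle skeleton is a cap, then $z,z'$ have the same image in this cap.
\item[(b)] Otherwise, $z,z'$ correspond under an isomorphism of the middle tiles.
\end{enumerate}
It suffices to show that $z\equiv_nz'$ implies $z\sim_nz'$. The colors agree. By Lemma~\ref{lem:basic}(1) and induction, we need only match the neighbors of $z\equiv_{n+1}z'$ in $\equiv_n$-related pairs.

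Match the neighbors inside the middle tiles through the cap in case (a), and through the isomorphism in case (b). The vertices $z,z'$ carry the same ends of $E$, and we match the neighbors reached through the same edge of $E$. If these lie in the same direction, their $n$-windows are equivalent. They can lie in opposite directions only in case (a). Then symmetry makes their $n$-windows equivalent once one reading is reversed. In both cases they carry the same end at corresponding ports, so they are $\equiv_n$-related.
\end{proof}

\begin{lemma}\label{lem:lower}
If $\phi$ has charts, the chain $X$ of Section~\ref{sec:tiles} satisfies $q(n)\le b_{m_*+2Ln}$.
\end{lemma}

\begin{proof}
Put $x[a,b]=\tl(x_a)\cdots\tl(x_b)$. We show by induction on $b-a$ that $x[a,b]\not\approx y[a,b]$ implies
\[
\delta_*(x_p,y_p)\le m_*+L(b-a)+L\max(|p-a|,|p-b|)\qquad(p\in\mathbb Z).
\]
The lemma is the case $p=a=0$, $b=n-1$.

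For $a=b$, use Proposition~\ref{prop:tiles}(1) and (3). If two corresponding proper subwords are inequivalent, use the induction hypothesis. In the remaining case we may shift so that $[a,b]=[-k,k]$. Then $\tl(x)\ne\tl(y)$, and $x[-k,k]$ is not symmetric, that is, $x[-k,k-1]\not\approx(\theta x)[-k,k-1]$. By induction $\rho(x)\le m_*+L(3k-1)$. Proposition~\ref{prop:tiles}(4) gives $\delta_*(x,y)\le m_*+3Lk$, and part (1) gives the bound for all $p$.
\end{proof}

\subsection{From linear complexity to bounded increments}
We next prove the analogue of Cassaigne's theorem.

\begin{lemma}\label{lem:level}
Let $H$ be a finite subchain and $h:H\to\mathbb Z\cup\{\infty\}$. Suppose that every vertex of finite value which is not on an outer gate has a neighbor of smaller value. If $I$ is a set of $c$ integers, then at most $2c+2$ inner gates have $h\in I$ at all their endpoints.
\end{lemma}

\begin{proof}
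From such a gate, a strictly descending path leads to an outer gate. It crosses every gate on one side and takes each value at most once. So each gate under consideration has at most $c$ others on one of its sides.
\end{proof}

\begin{proposition}\label{prop:cass}
If $\phi$ has charts and $b_n=O(n)$, then $s_n$ is bounded.
\end{proposition}

\begin{proof}
Throughout, $n$ is large and ``bounded'' means independently of $n$. Put $C=L+1$ and $\nu=\lceil n/(1000LM)\rceil$. We first note the following.
\begin{itemize}
\item[$(*)$] If $\tl(x_p)=\tl(y_p)$ for all $p$ in an interval, then only boundedly many of these $p$ satisfy $|\delta(x_p,y_p)-n|\le C+L$.
\end{itemize}
Indeed, split the interval at the cap, if there is one. The tiles then give an isomorphism $z\mapsto z'$ of subchains. By Lemma~\ref{lem:basic}(1), the function $\delta(z,z')$ satisfies the hypothesis of Lemma~\ref{lem:level}, and Proposition~\ref{prop:tiles}(1) gives $(*)$.

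\emph{Step 1: reduction to ports.} Call $x\in\Sigma$ \emph{critical} if $|\delta(x,y)-n|\le C$ for some $y\in\Sigma$. Suppose that $z\in B(x)$ and $\delta(z,z')=n+1$. Lifting gives a port $y$ of the block of $z'$ with $\delta(x,y)\ge n+1-L$. If $\delta(x,y)>n+C$, lifting back gives $z''\in B(x)$ with $\delta(z,z'')=n+1$, and then $|\delta(x,\theta x)-n|\le C$ by Proposition~\ref{prop:tiles}(2). In either case $x$ is critical.

The $(n+C)$-class of $x$ determines the at most $M$ classes of $\sim_{n+1}$ met by $B(x)$. So it suffices to bound the number of $(n+C)$-classes of critical ports.

\emph{Step 2: reduction to two orbits.} Join two $3n$-classes if they contain neighboring points. This graph is connected and has $O(n)$ vertices. So a maximal set of vertices at mutual distances at least $\nu$ has bounded size. Lifting paths from representatives of these vertices, we find a set $Q\subset\Sigma$ of bounded size such that every port is $\sim_{2n}$-equivalent to some $u_p$ with $u\in Q$ and $|p|\le\nu$.

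Fix $u,v\in Q$. Call $(p,p')$ \emph{critical} if $|p|,|p'|\le\nu$ and $|\delta(u_p,v_{p'})-n|\le C$. We must bound the number of $(n+C)$-classes of the corresponding points $u_p$. We may assume that a critical pair exists.

\emph{Step 3: no short period.} Suppose that $\delta(u,u_P)<n/2$ for $1\le P\le4\nu$. A critical pair gives $\delta(u_{p-p'},v)\ge n-C-L\nu$. Two different values of $p-p'$ would therefore contradict the assumption, by Proposition~\ref{prop:tiles}(1). So $p'-p$ has a single value $k$.

If $\tl(u_a)\ne\tl(v_{a+k})$ with $|a|\le\nu$, then Proposition~\ref{prop:tiles}(4) gives $\rho(u_a)\ge n-C-L-2L\nu$. Hence
\[
\delta(u_{2a},\theta u)\ge n-C-L-3L\nu.
\]
Again this can hold for only one $a$. By $(*)$, the number of critical pairs is bounded.

\emph{Step 4: a short period.} Suppose now that $\delta(u,u_P)\ge n/2$ with $1\le P\le4\nu$. Let $W=B(u_0)\cup\dots\cup B(u_{P-1})$ and $k=\lfloor n/3\rfloor$. Comparing the gates at $u_0$ and $u_P$ shows that every neighbor of a point of $W$ is $\sim_k$-equivalent to a point of $W$.

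Since $|W|\le n/10$, there is $l\le n/10$ such that $\sim_l$ and $\sim_{l+1}$ agree on $W$. The $l$-classes meeting $W$ thus form a finite edge-indexed graph $Y$ of degree $d$. Regard its vertices as periodic rooted colorings. By Lemma~\ref{lem:basic}(1) and induction on the radius, each point of $W$ is $\sim_k$-equivalent to its vertex of $Y$. In particular $Y$ is $l$-separated. Define
\[
g(z)=\max_{y\in Y}\delta(z,y)\qquad(z\in\Omega).
\]
This function is finite, and it is $1$-Lipschitz by lifting. If $g(z)\ge l+2$, descent and the separation of $Y$ give a neighbor with value $g(z)-1$. Moreover,
\begin{equation}\label{eq:g}
\delta(z,z')>g(z)\quad\Longrightarrow\quad g(z')=g(z).
\end{equation}
Since $g(u)>k$ and a critical pair exists, $g>n/4$ on the blocks of $u_a$ and $v_a$ for $|a|\le4\nu$. By Lemma~\ref{lem:level}, each of the sequences $g(u_a)$ and $g(v_a)$ takes any given value boundedly often in this range.

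Let $C_1$ be a constant, large in terms of $L$, and let $(p,p')$ be critical. If $g(u_p)>n+C$, then $g(v_{p'})=\delta(u_p,v_{p'})$, which leaves boundedly many $p'$. In this case $u_p$ is $\sim_{n+C}$-equivalent to the vertex of $Y$ closest to $v_{p'}$, so boundedly many classes arise. The case $n-C_1\le g(u_p)\le n+C$ occurs for boundedly many $p$.

\emph{Step 5: critical pairs with $g(u_p)<n-C_1$.} Follow a path from $u_p$ along which $g$ falls by one at each step. It crosses all the gates $u_a$ with $p<a\le4\nu$, or all those with $-4\nu\le a<p$. We treat the first case. The second reduces to it on replacing $u,v,C$ by $\iota u,\iota v,C+L$. The path gives
\begin{equation}\label{eq:slope}
g(u_{a'})\le g(u_a)-(a'-a)+2L\qquad(p<a<a'\le4\nu).
\end{equation}

Put $a_0=p+4L+1$. For $a_0\le a\le2\nu$ we claim that
\begin{equation}\label{eq:rho}
\rho(u_a)\le g(u_a)+8L^2.
\end{equation}
Otherwise, applying $\tau^{4L}$ to the pair $(u_a,\theta u_a)$ gives
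\[
\delta(u_{a+4L},\theta u_{a-4L})>g(u_a)+4L^2\ge g(u_{a+4L}).
\]
By \eqref{eq:g}, $g(u_{a+4L})=g(\theta u_{a-4L})\ge g(u_{a-4L})-L$, contradicting \eqref{eq:slope}.

Put $f(a)=\delta(u_a,v_{a+p'-p})-g(u_a)$. If $C_1$ is large enough, then $f(a_0)>8L^2+5L$. We show by induction that $f(a)\ge f(a_0)-4L$ for $a_0\le a\le2\nu$. Suppose that this holds at $a_0,\dots,a-1$. By \eqref{eq:rho} and Proposition~\ref{prop:tiles}(4), the two words agree at these positions, and $\delta(z,z')$ is $1$-Lipschitz on these tiles and their gates. A portion of our path crosses these tiles from the gate $u_{a_0}$ to the gate $u_a$. Along it $g$ falls by one at each step, so $\delta(z,z')-g(z)$ does not decrease. Passing to the ports costs at most $2L$ at each end, which completes the induction.

Thus $\tl(u_a)=\tl(v_{a+p'-p})$ for $a_0\le a\le2\nu$. Also $g(v_{2\nu+p'-p})=g(u_{2\nu})$ by \eqref{eq:g}, so $p'-p$ takes boundedly many values. For each value, apply the agreement of tiles to the least $p$ that occurs. Then $(*)$ bounds the number of the others.
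\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
Each of the three conditions implies that $\phi$ has charts. For (1) this is Proposition~\ref{prop:charts}, and for (2) it was noted after the definition of charts. Under (3), the chain maps onto $X$ and paths lift. The lift of a geodesic ray of $X$ has no repeated vertex, so it meets every tile of an infinite half of the chain. The image of this half lies within bounded distance of the ray and contains arbitrarily large balls of $X$. These balls are charts.

Each condition also implies $b_n=O(n)$; for (3), use Lemma~\ref{lem:upper}. Conversely, suppose that $\phi$ has charts and $b_n=O(n)$. Then Proposition~\ref{prop:cass} gives (1), Section~\ref{sec:tiles} gives (2), and Lemma~\ref{lem:lower} gives (3).
\end{proof}

\section{Colorings with one special ball}\label{sec:5}

We now prove Theorem~\ref{thm:AR}. Let $r_n$ be the number of extensions of $S_n$. Two classes are \emph{adjacent} if they contain neighboring points.

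\begin{lemma}
A coloring as in Theorem~\ref{thm:AR} is uniformly recurrent.
\end{lemma}

\begin{proof}
Otherwise, by compactness, some $\psi\in\Omega$ omits a ball of $\phi$. For large $n$ there are then neighbors $x,y\in T$ such that the $(n+1)$-ball at $x$ occurs in $\psi$ and the one at $y$ does not. The $n$-ball at $y$ occurs in $\psi$, with a different extension, so it is $S_n$. But large balls at a fixed vertex of $T$ contain the omitted ball. They are therefore not special, contrary to unbounded type.
\end{proof}

By Proposition~\ref{prop:charts}, every point of $\Omega$ has at most two neighbors other than itself. As no point is isolated, every point lies in $S_n$ for infinitely many $n$.

\subsection{The moves of the special ball}
Call $S_n$ \emph{straight} if its points have neighbors in two $(n-1)$-classes other than their own. This happens for arbitrarily large $n$, as one sees from any point with two other neighbors.

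Let $S_n$ be straight, with $n$ large. The $(n+1)$-class of $x\in S_n$ is determined by the $n$-classes of its two other neighbors $x^-,x^+$. So one of them, say $x^-$, lies in $S_{n-1}$, and $x^+$ lies in a single $n$-class $C$. The extensions $B^1,\dots,B^{r_n}$ of $S_n$ correspond to the possible $n$-classes of $x^-$. An $(n+1)$-class can be special only if it is adjacent to two of the $B^a$. Hence $S_{n+1}=C$.

\emph{Advance.} If $C$ is straight, its extensions correspond to the $B^a$. So $r_{n+1}=r_n$, and restriction of balls gives $\G^a_{n+1}\cong\G^a_n$.

Otherwise each point of $C$ has $\ell$ neighbors in $C$ and $m=d-\ell$ in $S_n$, counted with multiplicity. An extension of $C$ is either adjacent to a single $B^a$, in which case we call it $P^a$, or is \emph{mixed}, that is, adjacent to two of them. A point of a mixed extension has no neighbor in $C$ except itself, so mixed extensions are not special. Thus $S_{n+2}$ is some $B^\gamma$ or some $P^\gamma$. Each point of $B^a$ is adjacent to just one point of $C$. Hence $B^a$ is adjacent to only one extension of $C$, unless $B^a=S_{n+2}$.

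\emph{Turn of type $(i)$: $S_{n+2}=B^\gamma$.} Every extension of $C$ other than $P^\gamma$ is adjacent to some $B^a$ with $a\ne\gamma$, so $r_{n+1}\le r_n$. The class $S_{n+2}$ is straight, and its extensions correspond to the extensions of $C$ adjacent to it. So $r_{n+2}\le r_{n+1}$.

If both are equalities, the extensions of $C$ are $P^\gamma$ and, for each $a\ne\gamma$, one class adjacent to $B^\gamma$ and $B^a$. Then $\G^\gamma_{n+1}\cong\G^\gamma_n$, and $\G^a_{n+1}$ is an $(i)$-concatenation of $\G^\gamma_n$ and $\G^a_n$ at $C$. The graphs do not change at step $n+2$.

\emph{Turn of type $(i,j)$: $S_{n+2}=P^\gamma$.} Here $r_{n+1}\le r_n$, with equality only if no extension is mixed. The class $B^\gamma$ is adjacent to every extension of $P^\gamma$, while each of its points is adjacent to only one. So $S_{n+3}=B^\gamma$, which is straight, and $r_{n+3}=r_{n+2}$.

A point of $C$ has at most one other neighbor in $C$. Hence each extension of $P^\gamma$ is adjacent to at most one $P^a$ with $a\ne\gamma$, and at most one extension is adjacent to none. For the same reason each such $P^a$, being different from $S_{n+2}$ and $S_{n+3}$, is adjacent to at most one extension of $P^\gamma$. Thus $r_{n+2}\le r_{n+1}$.

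If equality holds throughout, $P^\gamma$ has one extension adjacent to $P^a$ for each $a\ne\gamma$, and one adjacent to none of these. Then $\G^\gamma_{n+2}\cong\G^\gamma_{n+1}$, and $\G^a_{n+2}$ is an $(i,j)$-concatenation of $\G^\gamma_{n+1}$ and $\G^a_{n+1}$ at $C$. The graphs do not change at steps $n+1$ and $n+3$.

\subsection{The algorithm and its inverse}

\begin{proof}[Proof of Theorem~\ref{thm:AR}]
Each move leads from a straight special class to another one. So $r_n$ is eventually non-increasing, hence eventually a constant $r\ge2$. From then on the equality cases above apply, and they give the stated recursion.

It remains to show that the graphs are segments and that every letter recurs. A non-special class is adjacent to at most two other classes. At a straight time there are therefore $r+1$ paths of $n$-classes leaving $S_n$: a \emph{front branch} through $C$, and $r$ \emph{back branches}. Each either ends or returns to $S_n$.

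If the front branch returned, the special ball would advance around this cycle forever, and the points of another back branch would never be special again. So the front branch ends, and there are infinitely many turns. A point of the $a$-th back branch stays in that branch until a turn with $\gamma=a$, so every letter occurs infinitely often. If the back branches $a$ and $b$ were joined, the front branch would return after the first turn with $\gamma\in\{a,b\}$. Hence all branches end, and the graphs $\G^a_n$ are segments.

For the converse, take a vertex $S_0$ with a front branch and $r$ back branches, each a nonempty path with loops allowed. Choose indices so that the $r$ segments $\G^a_0$ have degree $d$, and give all vertices distinct colors. Apply the moves above, using the prescribed letter, type and indices at each turn.

This produces finite sets $V_n$ with surjections $V_{n+1}\to V_n$. Each element of $V_{n+1}$ carries a vector of indices on $V_n$ with sum $d$. The three moves preserve the following properties.
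\begin{itemize}
\item The vectors are compatible with the surjections.
\item Distinct elements with the same image have distinct vectors.
\item If $A\in V_{n+2}$ has a positive index at $A'\in V_{n+1}$, then $A'$ has a positive index at the image of $A$ in $V_n$.
\end{itemize}
By the first and third properties, $\varprojlim V_n$ is an edge-indexed graph of degree $d$. By the second and Lemma~\ref{lem:basic}(1), its $n$-classes are the elements of $V_n$.

From any point, a path of length at most $|V_n|$ leads to $S_n$. From there, for some $a$, all the classes of $\G^a_n$ are reached within the same distance. Given $n'$, every $\G^a_n$ maps onto $V_{n'}$ as soon as each letter has occurred between the steps $n'$ and $n$. So every component lifts to a uniformly recurrent coloring with $b_n=|V_0|+(r-1)n$ and the prescribed data. It has one special ball of each radius, and it is of unbounded type because no point is isolated.
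\end{proof}

\end{document}
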